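\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Hq}{\mathbf H}
\newcommand{\T}{\mathbf T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\tX}{\widetilde X}
\newcommand{\tcX}{\widetilde{\mathcal X}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Short symbol maps and positive traces\\ on quantized symplectic resolutions}
\author{Claude}
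\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The projectively equivariant symbol map of Lecomte and Ovsienko is \emph{short}: the star-product of symbols of degrees $p$ and $q$ has no terms of degree less than $|p-q|$. Beem, Peelaers and Rastelli conjectured that short star-products exist on hyperk\"ahler cones, where there may be no symmetry to produce them. We construct nondegenerate short star-products on every conical symplectic variety that has a projective symplectic resolution, for very general values of the quantization parameter. They come from a twisted trace whose leading term is the integral over a compact real cycle. For large imaginary parameters we obtain traces that are positive up to any prescribed degree.
\end{abstract}

\section*{Introduction}

A quantization of a graded Poisson algebra $A=\bigoplus A_d$ is a filtered algebra $\cA$ with $\gr\cA=A$. This determines the principal symbol of an element of $\cA$, but not its lower order terms. To pass between classical and quantum observables, one has to choose linear maps
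$$
\sigma:\cA\to A\quad\hbox{(symbol)},\qquad Q=\sigma^{-1}:A\to\cA\quad\hbox{(quantization)},
$$
and one would like the geometry to make this choice.

Lecomte and Ovsienko \cite{LO} showed that, for differential operators on projective space, it is fixed by $sl_{n+1}$-equivariance. They asked how their symbol is related to the multiplication of operators. One answer is that the star-product $f\star g=\sigma(Q(f)Q(g))$ of global symbols obeys the Clebsch--Gordan rule
\begin{equation}
A_p\star A_q\subset A_{p+q}\oplus A_{p+q-2}\oplus\dots\oplus A_{|p-q|}.
\label{short}
\end{equation}
Such star-products are called \emph{short}. Condition (\ref{short}) makes sense without any symmetry, and it is almost as restrictive as equivariance: nondegenerate short star-products depend on finitely many parameters \cite{ES}.

Beem, Peelaers and Rastelli \cite{BPR} found (\ref{short}) in three-dimensional superconformal field theory. They conjectured that every even quantization of a hyperk\"ahler cone has an even short star-product, and that there is such a product satisfying a positivity condition. As Etingof and Stryker \cite{ES} point out, it is not clear in general that a given cone carries any short star-product.

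\medskip

We prove two results for an arbitrary conical symplectic variety $X$ that has a projective symplectic resolution.

\medskip

(a) \emph{A very general quantization of $X$ has a short nondegenerate symbol map} (Theorem~I). This map is equivariant under all homogeneous Hamiltonian symmetries of $X$, and for $T^*\mathbf P^n$ it is the symbol map of \cite{LO}. The statement holds in every rational linear family of quantizations that contains an ample direction. If this family consists of even quantizations, the star-product can be chosen even. So the existence conjecture of \cite{BPR} holds for the very general member of such a family.

\medskip

(b) \emph{For large imaginary parameters in an ample direction, the positivity condition can be satisfied up to any prescribed degree} (Theorem~II). Theorem~I is deduced from this.

\medskip

The proof goes as follows. We write $X$ as a Hamiltonian reduction of a symplectic cone $Y$ by $\C^*$. By recent theorems of Namikawa--Odaka, Xu--Zhuang and Odaka \cite{NO,XZ,Od}, $Y$ is a hyperk\"ahler cone. Its reduction at a nonzero level is a smooth deformation of $X$, on which the radius of $Y$ attains its minimum along a compact real cycle. Integration over this cycle deforms to a twisted trace. The minimum property makes the contribution of the normal directions positive as well.

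\medskip

{\bf Remarks}. 1. The earlier constructions known to us use a presentation of $X$. They cover minimal orbits \cite{AB}, flag varieties whose symbols are generated by momentum functions \cite{RB}, quotient singularities and nilpotent cones \cite{ES}, Kleinian singularities of type $A$ \cite{DPY,EKRS}, and abelian gauge theories \cite{GHRWZ,Kl1}. For nonabelian gauge theories there are integral formul{\ae} coming from physics \cite{DPY,Ga}; on conical Coulomb branches they were shown to define traces in \cite{Kl2}. In several of these cases positivity is known in all degrees, which is more than we prove. The passage from traces to short star-products is due to Kontsevich \cite{ES}; see also \cite{RB}.

2. We do not prove the whole conjecture of \cite{BPR}. Cones without a symplectic resolution, special parameters such as $\lambda=0$, and positivity in all degrees at once are not covered (see Section~7).

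\section{Symplectic resolutions and their quantizations}

A \emph{conical symplectic variety} is a normal affine complex variety $X$ with two structures. The first is a symplectic form $\omega$ on the smooth locus that extends holomorphically to a resolution. The second is a $\C^*$-action that contracts $X$ to a point and gives $\omega$ a positive weight.

Throughout, $X$ has dimension $2n$, $A=\cO(X)$, and $\tX\to X$ is a projective resolution on which $\omega$ stays nondegenerate. We assume that $X$ is singular. A smooth $X$ is a vector space, and there the Weyl symbol is short.

\subsection{The balanced grading}

Fix a torus $\T$ of automorphisms of $X$ that contains the contracting $\C^*$, rescales $\omega$, and is maximal with these properties. Let $\T_0\subset\T$ be the identity component of the stabilizer of $\omega$. Call a grading $A=\bigoplus_{d\geq0}A_d$ by a one-parameter subgroup of $\T$ \emph{balanced} if $A_0=\C$, the form $\omega$ has weight $2$, and every $A_d$ is a self-dual $\T_0$-module.

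\begin{prop}\label{bal}
There is exactly one balanced grading.
\end{prop}

{\bf Proof}. Existence is shown in Section 4.2. Suppose that $\xi$ and $\xi+\eta$ are balanced, so that $\eta$ is a cocharacter of $\T_0$. The set of pairs $(d,k)$ of weights of $(\xi,\eta)$ in $A$ is stable under $(d,k)\mapsto(d,-k)$ and $(d,k)\mapsto(d+2k,-k)$. It is therefore stable under $(d,k)\mapsto(d\pm2k,k)$. Since $d\geq0$, we get $k=0$ for all pairs, so $\eta=0$. \qed

\medskip

We always use this grading. The Poisson bracket has degree $-2$, and $A_2$ is a Lie algebra.

\subsection{Filtered quantizations}

A \emph{quantization} of $A$ is a filtered algebra $\cA=\bigcup F_d$ with a Poisson isomorphism $\gr\cA=A$ and an involution $s$ inducing $(-1)^d$ on $A_d$. All maps between quantizations are filtered and commute with $s$. An element is \emph{even} or \emph{odd} according to its eigenvalue under $s$.

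The following facts hold for every conical symplectic variety whose form has weight $2$. When there is no symplectic resolution, $\tX$ is replaced by the smooth locus of a $\mathbf Q$-factorial terminalization.

\medskip

(Q1) \cite{BPW,Lo2} The quantizations are the fibers $\cA_\lambda$ of a flat family over $H^2(\tX,\C)$, where $\lambda$ is the \emph{period}. The Namikawa Weyl group $W$ is a finite group acting on this family, and $\cA_\lambda\cong\cA_{\lambda'}$ as quantizations exactly when $\lambda'\in W\lambda$. The family has an antiautomorphism $\tau$ that covers $\lambda\mapsto-\lambda$ and induces $i^d$ on $A_d$. The \emph{canonical} quantization $\cA_0$ depends only on the graded Poisson algebra $A$.

\medskip

(Q2) \cite[Section 2.4]{ES} An automorphism of a quantization that induces the identity on $A$ is the identity.

\medskip

We normalize periods so that operators on sections of $L^{c}\otimes K^{1/2}$ have period $c\cdot c_1(L)$. A quantization is \emph{even} if $-\lambda\in W\lambda$.

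\subsection{Twisted traces}

By a \emph{trace} we always mean a linear functional satisfying
$$
\Tr(ab)=\Tr(b\,s(a)).
$$
Taking $b=1$ shows that a trace vanishes on odd elements.

Let $\cA_\Lambda$ be the restriction of the family (Q1) to a subspace $\Lambda\subset H^2(\tX,\C)$. Lift a homogeneous basis of $A$ to a $\C[\Lambda]$-basis $(e_\alpha)$ of $\cA_\Lambda$, with $e_\alpha$ of degree and parity $|\alpha|$.

\begin{lemma}\label{fg}
The $\C[\Lambda]$-module $H=\cA_\Lambda/\operatorname{span}\{ab-b\,s(a)\}$ is finitely generated.
\end{lemma}

{\bf Proof} (as in \cite{ES}). Since $X$ has finitely many symplectic leaves \cite{Ka1}, the space $A^s/\{A^s,A^s\}$ is finite-dimensional \cite{ESc}. So for large $d$ every element of $A_d$ is odd or is a sum of brackets of even elements. In both cases it is the leading term of a combination of elements $ab-b\,s(a)$. By induction on the degree, finitely many $e_\alpha$ generate $H$. \qed

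\medskip

Thus $H$ is free over a dense affine open set $\Lambda^\circ\subset\Lambda$. A basis $\Tr_1,\dots,\Tr_b$ of its dual gives a basis of the space of traces at every point of $\Lambda^\circ$, including points with values in an extension field.

\begin{lemma}\label{opp}
Let $\cA,\cA'$ be quantizations, each with an antilinear automorphism $\rho$ such that $\rho^2=s$, and assume that these induce the same map on $A$. Let $\tau:\cA'\to\cA$ be an anti-isomorphism inducing $i^d$ on $A_d$. Then $\tau\rho=\rho^{-1}\tau$. If $\Tr$ is a trace on $\cA$, then $\Tr\circ\tau$ is a trace on $\cA'$, and
$$
(\Tr\circ\tau)(a\,\rho a)=\Tr(\tau a\cdot\rho\tau a).
$$
\end{lemma}

{\bf Proof}. The relation $\tau\rho=\rho^{-1}\tau$ holds on $A$, so it holds by (Q2). Next,
$\Tr(\tau b\cdot\tau a)=\Tr(s\tau a\cdot\tau b)$, which is the trace identity for $\Tr\circ\tau$. Finally, $\Tr(\tau\rho a\cdot\tau a)=\Tr(\tau a\cdot s\rho^{-1}\tau a)=\Tr(\tau a\cdot\rho\tau a)$. \qed

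\section{Short symbol}

\subsection{Main definition}

A \emph{symbol map} is a filtered linear isomorphism $\sigma:\cA\to A$ that commutes with $s$ and has $\gr\sigma=\mathrm{id}$. Put $Q=\sigma^{-1}$. For $f\in A_p$ and $g\in A_q$ write
$$
f\star g=\sigma(Q(f)Q(g))=\sum_kC_k(f,g),\qquad C_k(f,g)\in A_{p+q-2k}.
$$
The symbol map is \emph{short} if (\ref{short}) holds. It is \emph{nondegenerate} if the constant term of $f\star g$ is a nondegenerate form on each $A_d$. It is \emph{even} if $C_k(g,f)=(-1)^kC_k(f,g)$, and \emph{equivariant} if $Q(\{x,f\})=[Q(x),Q(f)]$ for all $x\in A_2$ and $f\in A$.

``Very general'' means outside a countable union of proper closed subvarieties.

\begin{thmI}
Let $\tX\to X$ be a projective symplectic resolution of a conical symplectic variety. Let $\Lambda\subset H^2(\tX,\C)$ be a subspace that is spanned by rational classes and contains an ample class; for instance, $\Lambda=H^2(\tX,\C)$.

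(i) For very general $\lambda\in\Lambda$, the quantization $\cA_\lambda$ has a short, nondegenerate, equivariant symbol map. It can be chosen to depend rationally on $\lambda$.

(ii) If the quantizations $\cA_\lambda$, $\lambda\in\Lambda$, are even, the symbol map can also be chosen even.
\end{thmI}

The proof is completed in Section 6.

\subsection{From traces to symbols}

A trace is \emph{nondegenerate} if the form $\Tr(ab)$ is nondegenerate on every $F_d$.

\begin{prop}[Kontsevich; see {\cite[Section 3]{ES}}]\label{kon}
A nondegenerate trace defines a short, nondegenerate, equivariant symbol map. This map is even if the trace is invariant under an antiautomorphism $\tau$ inducing $i^d$ on $A_d$.
\end{prop}

{\bf Proof}. Since $s$ preserves $F_d$, its left and right orthogonals agree. Define $Q$ by $Q(A_d)=F_d\cap F_{d-1}^\perp$. If $a\in Q(A_p)$, $b\in Q(A_q)$ and $c\in F_{p-q-1}$, then $bc\in F_{p-1}$, so $\Tr(abc)=0$. This gives (\ref{short}) for $p\geq q$; for $p<q$ use $\Tr(cab)$. The constant term of $f\star g$ is $\Tr(Q(f)Q(g))/\Tr(1)$, which is nondegenerate.

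For $x\in A_2$, the commutator with $Q(x)$ preserves the filtration and is skew for the form. Hence it preserves each $Q(A_d)$, which is equivariance. Likewise, if $\tau$ preserves $\Tr$, it acts on $Q(A_d)$ by $i^d$, which is evenness. \qed

\medskip

The resulting form on $A_d$ is $\T_0$-invariant. So the balanced grading is the only one for which such a trace can exist.

\subsection{Example: projective space}

Let $\tX=T^*\mathbf P^n$. Then $A_{2k}$ is the space of global symmetric contravariant $k$-tensors, and the quantizations are the algebras of global differential operators on densities of degree $\delta\in\C$. The $sl_{n+1}$-modules $A_{2k}$ are irreducible and pairwise nonisomorphic. So the symbol map of Theorem I is that of \cite{LO}.

Here the trace is unique up to a factor. For $(n+1)\delta=0,-1,-2,\dots$ it is the character of a finite-dimensional representation, and hence degenerate. Thus the exceptional set in Theorem I can be infinite.

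\section{The cone over the twistor deformation}

In Sections 3--5 we fix an ample line bundle $L$ on $\tX$ and put $\ell=c_1(L)$.

\subsection{Twistor deformation}

We use Kaledin's twistor deformation \cite[Section 4]{Ka2}, in the algebraic form provided by the contracting action \cite{Na2}, \cite[Section 2]{BPW}. It is the restriction of the universal Poisson deformation of $\tX$ to the line $\C\ell$. It is a smooth $\T$-equivariant family $t:\tcX\to\C$ of symplectic varieties with central fiber $\tX$, and it has the following properties.

\medskip

(a) The variety $\tcX$ is projective over $\cX=\Spec\cO(\tcX)$, and $L$ extends to an ample equivariant line bundle on $\tcX$. The function $t$ has the same $\T$-weight as $\omega$, the algebra $\cO(\cX)$ is positively graded, and $\cO(\cX)/(t)=A$.

(b) The open set $\{t\neq0\}$ of $\tcX$ is affine.

(c) Let $P$ be the complement of the zero section in $L^{-1}$, a principal bundle over $\tcX$ with group $\Gamma=\C^*$. Then $P$ has a $\Gamma$-invariant symplectic form $\Omega$, of the same $\T$-weight as $\omega$. Its moment map is $t$, and its reductions are the symplectic forms of the fibers.

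\subsection{The cone $Y$}

Put
$$
R=\cO(P)=\bigoplus_{k\in\mathbf Z}R_k,\qquad R_k=H^0(\tcX,L^k),\qquad Y=\Spec R .
$$
This is a rank one version of the Hamiltonian Cox space of Bellamy, Craw and Schedler, described in \cite{BG}.

\begin{prop}\label{cone}
(i) The algebra $R$ is finitely generated. The variety $P$ is the open subset of $Y$ where some element of $\bigoplus_{k>0}R_k$ is nonzero, and it contains $\{t\neq0\}$.

(ii) $(Y,\Omega)$ is a conical symplectic variety, contracted by a subgroup of $\T\times\Gamma$.
\end{prop}

{\bf Proof}. (i) By (b), the exceptional locus of $\tcX\to\cX$ is that of $\tX\to X$, so it has codimension at least $2$. The canonical bundle of $\tcX$ is trivial. Hence $\cX$ has canonical singularities, and $R_k=H^0(\cX,\cO(kD))\neq0$ for a Weil divisor $D$. On such a variety the algebras $\bigoplus_{k\geq0}\cO(\pm kD)$ are finitely generated (\cite{BCHM}; see \cite[Exercise 90]{Ko}). So $R$ is finitely generated.

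Let $f\in R_k$ with $k>0$, or let $f=t$. The set $\{f\neq0\}\subset P$ is affine, so it equals $\Spec R[f^{-1}]$. The sets with $k>0$ cover $P$, and the remaining assertions follow.

\medskip

(ii) The variety $Y$ is normal and has the same functions as $P$, so $Y\setminus P$ has codimension at least $2$. Thus $\Omega$ extends to a symplectic form on the smooth locus of $Y$, and $\Omega^{n+1}$ trivializes the canonical sheaf. By \cite[Theorem 6]{Na1}, $\Omega$ extends to a resolution if the singularities are canonical. As the canonical sheaf is invertible, it suffices to show that compact subsets of $Y$ have finite volume for $|\Omega^{n+1}|^2$.

Write a fiber coordinate of $P$ as $e^{u+i\varphi}$. The measure is then $du\,d\varphi$ times a smooth volume form on $\tcX$. Choose nonzero $f\in R_1$ and $f'\in R_{-1}$. A compact subset of $Y$ satisfies $|f|,|f'|\leq c$, and its intersection with $P$ projects into a compact subset of $\tcX$, because $\tcX\to\cX$ is proper. Over a point $x$, these inequalities confine $u$ to an interval of length at most $\log(c^2/|ff'(x)|)$. This function is locally integrable on the manifold $\tcX$, so the volume is finite.

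It remains to find a contracting subgroup. The invariants of $\T\times\Gamma$ in $R$ are the constants. If the cone of weights of $R$ contained a line, some eigenvector of nonzero weight would therefore be a unit. It would lie in $R_0$, since $L$ has positive degree on a complete curve. But the units of $R_0=\cO(\cX)$ are constant. So the cone contains no line, and some cocharacter is positive on all nonzero weights, including the common weight of $t$ and $\Omega$. \qed

\subsection{The hyperk\"ahler metric}

The following known theorem is the only deep analytic input.

\begin{theorem}[\cite{NO}, {\cite[Theorem 6.2]{XZ}}, {\cite[Theorems 1.1, 1.2, Lemma 2.1]{Od}}]\label{oda}
Let $(Y,o,\Omega)$ be a symplectic singularity. Let $v$ be the unique valuation at $o$ that minimizes the normalized volume and has log discrepancy $\dim Y$. Let $Y'=\Spec\gr_v\cO_{Y,o}$, with its Reeb field $\xi$.

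(i) The cone $(Y',\xi)$ is K-polystable. It has a symplectic form $\Omega'$ of weight $2$ such that $(Y,o,\Omega)$ and $(Y',0,\Omega')$ are formally isomorphic.

(ii) For any torus that acts on $Y'$ and contains $\xi$, the smooth part of $Y'\setminus\{0\}$ has a Ricci-flat K\"ahler cone metric with Reeb field $\xi$, invariant under the compact form of the torus. Its radius is comparable to a continuous proper function on $Y'$, homogeneous of degree $1$. Every holomorphic $2$-form of weight $2$ is parallel.
\end{theorem}

Return to our cone $Y$, with vertex $o$, and let $Y^\circ$ be the smooth part of $Y\setminus\{o\}$.

\begin{cor}\label{hk}
The manifold $Y^\circ$ has a real analytic hyperk\"ahler structure $(g,I,J,K)$, with $I$ the given complex structure and $\Omega=\omega_J+i\omega_K$, and a real vector field $E$ with $\nabla E=\mathrm{id}$, such that:

(i) $E$ comes from a torus that commutes with $\T\times\Gamma$ and rescales $\Omega$, and it grades $R$ by real degrees that are positive on nonconstant functions;

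(ii) $g$ is invariant under the compact form of $\T\times\Gamma$;

(iii) $r=|E|$ is comparable to a continuous proper function $r_0$ on $Y$, homogeneous of degree $1$.
\end{cor}

{\bf Proof}. By uniqueness, $v$ is invariant under $\T\times\Gamma$, so this torus acts on $Y'$ and commutes with $\xi$. For the same reason, the formal isomorphism of Theorem \ref{oda} identifies $v$ with the valuation defined by $\xi$. After composing it with a graded automorphism of $Y'$, we may assume that it induces the identity on $\gr_v$. Then $\Omega'$ is the initial form of $\Omega$.

The formal symplectic isomorphisms with this property form a torsor under a pro-unipotent group. The torus $\T\times\Gamma$ acts on this torsor and, being linearly reductive, has a fixed point. An equivariant formal isomorphism identifies the weight spaces, which are finite-dimensional. So it is an algebraic isomorphism $(Y,\Omega)\cong(Y',\Omega')$.

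Let $g_0$ be an invariant metric from Theorem \ref{oda}, and let $E$ be its radial field. Write $\operatorname{Re}\Omega=g_0(\Phi\,\cdot,\cdot)$. The operator $\Phi$ is parallel, skew and invertible, and it anticommutes with $I$. Put $S=(-\Phi^2)^{1/2}$, $g=g_0(S\,\cdot,\cdot)$, $J=S^{-1}\Phi$ and $K=IJ$. The metric $g$ has the same connection as $g_0$ and is comparable to it. It is invariant, because multiplying $\Omega$ by a number of modulus one does not change $\Phi^2$. It is real analytic because it is K\"ahler and Ricci-flat. \qed

\section{Conjugation and the real cycle}

\subsection{Quaternionic moment map}

The local formul{\ae} of this subsection are standard for hyperk\"ahler cones \cite{Sw}. Let the quaternions $i,j,k\in\Hq$ act on tangent vectors as $I,J,K$. Put $V_q=qE$ for $q\in\Hq$, and $\omega_a=g(a\,\cdot,\cdot)$ for $a\in\operatorname{Im}\Hq$. Since $\nabla V_q=q$,
\begin{equation}
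[V_p,V_q]=-V_{[p,q]},\qquad L_{V_a}g=0,\qquad L_{V_b}\omega_a=\omega_{[a,b]}\qquad(a,b\in\operatorname{Im}\Hq).
\label{rot}
\end{equation}
So the fields $V_q$ generate a local action $y\mapsto q\cdot y$ of $\Hq^*$. The orbit maps are holomorphic in the coordinates $q=z+wj$.

Let $\eta$ be the generator of $U(1)\subset\Gamma$. Put $m_a=\frac12g(aE,\eta)$ and $m=m_ii+m_jj+m_kk$. From $L_E\omega_a=2\omega_a$ and Cartan's formula we get $dm_a=-\iota_\eta\omega_a$. Hence $V_pm_a=g(\eta,apE)$. Together with $g(\eta,E)=0$ and $V_p(r^2)=2r^2\operatorname{Re}p$, this gives
\begin{equation}
r(q\cdot y)=|q|\,r(y),\qquad m(q\cdot y)=q\,m(y)\,\bar q.
\label{equi}
\end{equation}
The function $\mu=m_j+im_k$ is a holomorphic moment map for $\eta$, homogeneous of degree $2$. So $\mu=\pm it$. The real elements $e^u\in\Gamma$ are generated by $-I\eta$, so on $P$
\begin{equation}
\frac d{du}\,r^2(e^uy)=4m_i(e^uy),\qquad\frac d{du}\,m_i(e^uy)=|\eta|^2>0.
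\label{conv}
\end{equation}

\begin{lemma}\label{proper}
Let $\Sigma=\operatorname{Im}\Hq\setminus\R_{\leq0}\,i$. The map $(r,m):P\cap m^{-1}(\Sigma)\to\R\times\Sigma$ is proper.
\end{lemma}

{\bf Proof}. Let $y_l\in P$ be a sequence with $r(y_l)$ bounded and $m(y_l)$ convergent in $\Sigma$. By Corollary \ref{hk}(iii) we may assume that $y_l\to y\in Y$. We must show that $y\in P$.

Suppose not. Then $\mu(y)=0$ by Proposition \ref{cone}, so $m_i(y_l)\geq c>0$ for large $l$. By (\ref{conv}), $r^2(e^uy_l)\geq4cu$ for $u\geq0$. Letting $l\to\infty$, we see that $r_0(e^uy)$ is unbounded as $u\to+\infty$. But all functions of positive $\Gamma$-weight vanish at $y$, so $e^uy$ stays bounded. This is a contradiction. \qed

\medskip

By (\ref{equi}), the flow $\phi_\theta$ of $V_j$ preserves $r$, $|m|$ and $m_j$. By the lemma, it is defined for all $\theta$ on the open set $\{m_j\neq0\}\subset P$. Put $\jmath=\phi_{\pi/2}$. By (\ref{rot}), $\jmath$ is an isometry that preserves $J$ and reverses $I$ and $K$. Thus it is antiholomorphic, and
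\begin{equation}
\jmath^*\Omega=\overline\Omega,\qquad\mu\circ\jmath=\bar\mu.
\label{jj}
\end{equation}

\subsection{The conjugation is algebraic}

Under additional hypotheses on the singularity, a global action of $\Hq^*$ is constructed in \cite[Section 6.4]{NO}. For the cone $Y$ we obtain what we need directly from Lemma \ref{proper}.

\begin{prop}\label{rho}
The degrees in $R$ are integers. There is an antilinear graded Poisson automorphism $\rho$ of $R$ such that $\rho f=\overline{f\circ\jmath}$ on $\{m_j\neq0\}$. It satisfies $\rho\mu=\mu$ and $\rho^2=s$, where $s=(-1)^{\deg}$ is induced by $\phi_\pi$.
\end{prop}

{\bf Proof}. Choose an element of $R_{-1}$ not divisible by $t$, and a point $y\in P$ with $t(y)=0$ at which this element is nonzero. Then $r(e^uy)\to\infty$ as $u\to-\infty$. By (\ref{conv}), some $y_0=e^uy$ has $m(y_0)\in\R_{<0}\,i$.

Choose a ball $\Delta$ around $1\in\Hq$ and a neighborhood $\mathcal N\subset P$ of $y_0$ such that $\Delta\cdot\mathcal N$ is defined and lies in $P$. For $y$ near $y_0$, the set
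$$
l_y=\{q\in\Hq:\ q\,m(y)\,\bar q\notin\Sigma\}
$$
is a complex line $\C q_0$, and $l_{y_0}=\C$. After shrinking $\mathcal N$, every $l_y$ with $y\in\mathcal N$ meets $\Delta$. By (\ref{equi}) and Lemma \ref{proper}, the orbit map $q\mapsto q\cdot y$ continues from $\Delta\setminus l_y$ along every path in $\Hq\setminus l_y$. The continuation is single-valued, because $\pi_1(\Delta\setminus l_y)\to\pi_1(\Hq\setminus l_y)$ is onto.

Let $f\in R$ be nonzero of degree $d$, and put
$$
f_y(z,w)=f((z+wj)\cdot y).
$$
For $y\in\mathcal N$, this function is holomorphic on $\C^2\setminus l_y$. It is bounded by a multiple of $|q|^d$, since $|f|$ is bounded by a multiple of $r^d$. So it is entire. It satisfies Euler's equation of degree $d$, and $f_y(1,0)=f(y)$. Hence $d$ is an integer and $f_y$ is a homogeneous polynomial of degree $d$.

For every $y\in Y^\circ$ the germ of $f_y$ at $(1,0)$ is defined, and its Taylor coefficients are real analytic in $y$. Since $Y^\circ$ is connected, $f_y$ is a homogeneous polynomial of degree $d$ for all $y\in Y^\circ$. On $\{m_j\neq0\}$, analyticity in $\theta$ gives
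$$
f(\phi_\theta y)=f_y(\cos\theta,\sin\theta).
$$
In particular, $f\circ\phi_\pi=(-1)^df$.

Define $(\rho f)(y)=\overline{f_y(0,1)}$. This function is real analytic on $Y^\circ$ and equals the holomorphic function $\overline{f\circ\jmath}$ on an open set. So it is holomorphic on $Y^\circ$, and on $Y$ by normality. It is homogeneous of degree $d$, hence it lies in $R$. The remaining properties can be checked on $\{m_j\neq0\}$, where they follow from (\ref{jj}) and $\jmath^2=\phi_\pi$. \qed

\medskip

{\bf Existence in Proposition \ref{bal}}. The compact form of $\T_0\times\Gamma$ preserves $g$, $\Omega$ and $E$, so it commutes with $\rho$. Hence the grading and $\rho$ descend to $A=R_0/(\mu)$. The grading comes from $\T$, by maximality of $\T$, and $\omega$ has weight $2$. Being antilinear, $\rho$ exchanges opposite $\T_0$-weight spaces of $A_d$. So the grading is balanced. In particular, it does not depend on $L$. \qed

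\subsection{The minimum of the radius}

The quotient $X_1=\{\mu=1\}/\Gamma$ is a noncentral fiber of $\tcX$. It is a smooth connected affine variety, with $\cO(X_1)=R_0/(\mu-1)$. We write $\omega$ for its symplectic form. Both $s$ and $\rho$ act on $\cO(X_1)$.

\begin{prop}\label{cycle}
There are a connected component $Z$ of the fixed locus of $s$ in $X_1$ and a compact connected real submanifold $C\subset Z$, fixed pointwise by $\jmath$, such that:

(i) $T_pZ=T_pC\oplus I\,T_pC$ for $p\in C$, and $\omega|_C$ is a real symplectic form;

(ii) after replacing $\rho$ by $\rho^{-1}$ if necessary, $\{x,\rho x\}(p)>0$ for every odd $x\in\cO(X_1)$ and every $p\in C$ with $dx_p\neq0$.
\end{prop}

{\bf Proof}. The $\Gamma$-orbits in $\{\mu=1\}$ are closed in $Y$. On each of them, $u\mapsto r^2(e^uy)$ is proper and, by (\ref{conv}), strictly convex. So $m_i$ vanishes for exactly one $u$. This identifies $X_1$, with its complex structure $I$ and its form $\omega=\omega_J+i\omega_K$, with the hyperk\"ahler quotient $m^{-1}(j)/U(1)$ \cite{HKLR}.

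The flow $\phi_\theta$ descends to an isometric circle action on $X_1$ that preserves $J$. Its Hamiltonian for $\omega_J$ is $h=r^2/2$, so its generator is $J\operatorname{grad}h$. By Lemma \ref{proper}, $h$ is proper. Let $C$ be a connected component of the set where $h$ is minimal. It is compact, and it is a component of the fixed locus of the circle.

We now use the weight argument familiar from Hitchin's work on Higgs bundles \cite{Hi}. At $p\in C$, the weights of the circle on $(T_pX_1,J)$ are the eigenvalues of the Hessian of $h$, so they are nonnegative integers. By (\ref{rot}), the nondegenerate $J$-bilinear form $\omega_K+i\omega_I$ has weight $2$, so it pairs the weights $c$ and $2-c$. Therefore
$$
T_pX_1=N_0\oplus N_1\oplus N_2,\qquad N_0=T_pC,\qquad\dim N_0=\dim N_2,
$$
where $d\jmath$ acts on $N_c$ as $J^c$.

Let $Z$ be the component of the fixed locus of $s=\jmath^2$ that contains $C$. Then $T_pZ=N_0\oplus N_2$. Since $d\jmath$ anticommutes with $I$, we have $IN_0=N_2$. The form $\omega_K$ vanishes on $N_0$, so $\omega|_C$ is the K\"ahler form $\omega_J|_C$. This proves (i).

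If $x$ is odd, then $dx_p=\omega(v,\cdot)$ with $v\in N_1$. From $\jmath^*\omega=\bar\omega$ and $d\jmath=J$ on $N_1$ we get $d(\rho x)_p=-\omega(Jv,\cdot)$. Hence
$$
\{x,\rho x\}(p)=\pm\,\omega(v,Jv)=\pm|v|^2 .
$$
The sign depends only on the convention for the Poisson bracket, and it is reversed by passing to $\rho^{-1}=\rho s$. This proves (ii). \qed

\section{Positive traces}

\begin{thmII}
Let $\ell$ be an ample class on $\tX$. For $\nu\in\R$, the quantization $\cA_{i\nu\ell}$ has an antilinear automorphism $\rho$ with $\rho^2=s$. For every $d$ there is a number $\nu_d$ such that, for $|\nu|>\nu_d$, the algebra $\cA_{i\nu\ell}$ has a trace for which $\Tr(a\,\rho b)$ is a positive definite Hermitian form on $F_d$.
\end{thmII}

We first construct a trace that is positive in all degrees, with values in formal series in $\hbar=1/\nu$.

\subsection{Quantization of the cone}

Let $\cA^Y$ be the canonical quantization of $R$. Its complex conjugate is the canonical quantization of the conjugate Poisson algebra, which $\rho$ identifies with $R$. So $\rho$ lifts to an antilinear automorphism of $\cA^Y$, and $\rho^2=s$ by (Q2).

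Let $\hat\mu\in F_2$ be the unique even lift of $\mu$ with $\tau\hat\mu=-\hat\mu$. Since $\tau\rho=\rho^{-1}\tau$, uniqueness gives $\rho\hat\mu=\hat\mu$. The automorphisms $\exp(\theta\operatorname{ad}\hat\mu)$ lift the action of $U(1)\subset\Gamma$, so by (Q2) they are $2\pi$-periodic. Thus $\operatorname{ad}\hat\mu$ is semisimple, and the centralizer $\cD$ of $\hat\mu$ has $\gr\cD=R_0$.

Microlocalizing $\cA^Y$ to $P$ and taking $\Gamma$-invariants gives a graded quantization of the family $\tcX\to\C$, with global sections $\cD$. The antiautomorphism $\tau$ makes it an even quantization of this family, so it is the canonical one (\cite[Sections 2.3, 5.4]{Lo1}, \cite[Section 3]{BPW}). In other words,
\begin{equation}
\cD=\cA_{\C\ell},\qquad\cD/(\hat\mu-\nu)=\cA_{\pm i\nu\ell},
\label{per}
\end{equation}
with a fixed sign that will play no role. For real $\nu$, the map $\rho$ descends to this quotient.

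Put $\mathbb K=\C((\hbar))$ and $\cD_{\mathbb K}=\cD\otimes_{\C[\hat\mu]}\mathbb K$, where $\hat\mu\mapsto\hbar^{-1}$. Extend $\rho$ antilinearly to $\cD_{\mathbb K}[\hbar^{1/2}]$, fixing $\hbar^{1/2}$. The elements $\hbar^{|\alpha|/2}e_\alpha$ span over $\C[[\hbar]]$ a subalgebra $B_0$, stable under $s$ and $\rho$. It is the Rees algebra of $\cD$ specialized at $\mu=1$. So $B_0/\hbar B_0=\cO(X_1)$, and $\hbar^{-1}[a,b]$ reduces to $\{a,b\}$.

Choose $\psi\in\cO(X_1)$ equal to $1$ on $Z$ and to $0$ on the other components of the fixed locus of $s$. Replace it by $\psi\cdot\rho\psi\cdot\rho^2\psi\cdot\rho^3\psi$. The affine open set $U=\{\psi\neq0\}$ is then $\jmath$-stable, and its fixed locus under $s$ is exactly $Z$.

Let $B$ be the $\hbar$-adically completed localization of $B_0$ to $U$. It is a flat deformation of $\cO(U)$ that contains $B_0$ and carries $s$ and $\rho$. Write $B=B^+\oplus B^-$ for its even and odd parts.

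\subsection{The trace attached to the cycle}

Let $\dim Z=2e$. Orient $C$ by $\omega^e$ and put
$$
\Tr_0(f)=\int_Cf\,\omega^e,\qquad f\in\cO(Z).
$$
By Stokes' theorem, $\Tr_0$ vanishes on Poisson brackets. The next lemma is an algebraic counterpart of Fedosov's $G$-trace \cite{Fe}.

\begin{lemma}\label{ex}
There is a $\C[[\hbar]]$-linear trace $\Tr:B\to\C[[\hbar]]$ with $\Tr(a)\equiv\Tr_0(a|_Z)$ modulo $\hbar$.
\end{lemma}

{\bf Proof}. Let $\beta=\dim H^{2e}(Z,\C)$. The space $\cO(Z)/\{\cO(Z),\cO(Z)\}$ has dimension $\beta$ \cite{JLB}. Lift a basis of it to $B^+$, and let $V$ be the span of the lifts. Choose finitely many $z_k\in B^+$ whose images generate $\cO(Z)$, and finitely many $x_l\in B^-$ whose images generate $\cO(U)^-$ over $\cO(U)^+$.

The restriction $\cO(U)^+\to\cO(Z)$ is a surjective Poisson map with kernel $\cO(U)^-\cdot\cO(U)^-$. So every $a\in B^+$ has, modulo $\hbar$, the form
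\begin{equation}
a=v+\sum_k\hbar^{-1}[z_k,c_k]+\sum_l(x_ly_l+y_lx_l),\qquad c_k\in B^+,\ y_l\in B^-,
\label{dec}
\end{equation}
with $v\in V$. By successive approximation, (\ref{dec}) holds exactly with $v\in V[[\hbar]]$. A $\mathbb K$-linear trace on $B[\hbar^{-1}]$ kills the two sums, so it is determined by its restriction to $V$.

Dolgushev and Etingof \cite{DE} computed the twisted Hochschild homology of an equivariant formal quantization of a smooth affine symplectic variety, with $\hbar$ inverted. In degree zero it is the sum of $H^{\dim Z'}(Z',\mathbb K)$ over the components $Z'$ of the fixed locus. So $B[\hbar^{-1}]$ has $\beta$ independent traces, and the restriction to $V$ can be prescribed. Take it to be $v\mapsto\Tr_0(v|_Z)$. The lemma then follows from (\ref{dec}). \qed

\subsection{Wick formula}

\begin{lemma}\label{wick}
For $x_1,\dots,x_{2l}\in B^-$,
$$
\Tr(x_1\cdots x_{2l})\equiv\Big(\frac\hbar2\Big)^l\,\Tr_0\Big(\sum\prod\{x_a,x_b\}\Big)\pmod{\hbar^{l+1}},
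$$
where the sum runs over the partitions of $\{1,\dots,2l\}$ into pairs $a<b$.
\end{lemma}

{\bf Proof}. The element $y=x_2\cdots x_{2l}$ satisfies $\Tr(x_1y)=-\Tr(yx_1)$. Hence
$$
\Tr(x_1y)=\frac12\Tr[x_1,y]=\frac\hbar2\sum_b\Tr(x_2\cdots x_{b-1}\,c_b\,x_{b+1}\cdots x_{2l}),
$$
where $c_b=\hbar^{-1}[x_1,x_b]\in B^+$. For $l=1$, apply Lemma \ref{ex}. For $l>1$, absorb $c_b$ into an adjacent factor and use induction. This gives the formula, because odd functions vanish on $Z$, so that $\{cx,x'\}=c\{x,x'\}$ on $Z$. \qed

\medskip

Let $\mathfrak a\subset\cO(U)$ be the ideal of $Z$, and let $N^*$ be its conormal bundle. The two-sided ideal $\mathcal J=B^-+B^-B^-$ of $B$ reduces to $\mathfrak a$ modulo $\hbar$. Define a multiplicative filtration by
$$
\cG^k=\sum_{p+2l\geq k}\hbar^l\mathcal J^p,\qquad\cG^k=B\ \hbox{ for }k\leq0.
$$
For $p\geq1$ we have $\mathcal J^p=(B^-)^p+(B^-)^{p+1}$. As $\Tr$ vanishes on odd elements, Lemma \ref{wick} gives
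\begin{equation}
\Tr(\cG^k)\subset\hbar^{\lceil k/2\rceil}\C[[\hbar]].
\label{est}
\end{equation}
Reduction modulo $\hbar$ defines a map $a\mapsto\bar a$ from $\cG^p$ to $\mathfrak a^p/\mathfrak a^{p+1}=H^0(Z,\Sym^pN^*)$.

\begin{lemma}\label{ker}
The kernel of this map is $\cG^{p+1}+\hbar\,\cG^{p-2}$.
\end{lemma}

{\bf Proof}. The graded algebra $\bigoplus_p\cG^p/(\cG^{p+1}+\hbar\,\cG^{p-2})$ is generated by its components of degrees $0$ and $1$, which are $\cO(Z)$ and $\mathfrak a/\mathfrak a^2$. These generators commute, since $[B,B]\subset\hbar B$. So the algebra is a quotient of $\Sym_{\cO(Z)}(\mathfrak a/\mathfrak a^2)$, and it maps onto $\bigoplus\mathfrak a^p/\mathfrak a^{p+1}$. The composite is an isomorphism, because $U$ and $Z$ are smooth. Hence both maps are isomorphisms. \qed

\medskip

Put $S_0=B^+$. For $p\geq1$, let $S_p\subset\cG^p$ be the span of the symmetrized products of $p$ odd elements. The map $S_p\to H^0(Z,\Sym^pN^*)$ is onto. For $a\in S_p$ and $b\in S_q$ with $p+q$ even, we claim that
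\begin{equation}
\Tr(ab)\equiv\delta_{pq}\Big(\frac\hbar2\Big)^p\,\Tr_0\langle\bar a,\bar b\rangle\pmod{\hbar^{(p+q)/2+1}},
\label{orth}
\end{equation}
where
$$
\langle x_1\cdots x_p,\,y_1\cdots y_p\rangle=\sum_{\pi\in\mathfrak S_p}\prod_c\{x_c,y_{\pi(c)}\}
$$
and the pairing is the ordinary product for $p=0$.

For $p=q=0$ this is Lemma \ref{ex}. Otherwise apply Lemma \ref{wick}, after absorbing a factor from $S_0$, if there is one, into its neighbor. A partition with a pair inside $a$ or inside $b$ contributes zero after symmetrization, because the bracket is skew. The remaining partitions exist only for $p=q$, and they give (\ref{orth}).

\subsection{Positivity}

\begin{prop}\label{pos}
For every nonzero $a\in B$, the series $\Tr(a\,\rho a)$ is nonzero and its leading coefficient is positive.
\end{prop}

{\bf Proof}. Dividing by a power of $\hbar$, assume that $a$ is nonzero modulo $\hbar$. Its reduction vanishes to finite order along $Z$, so $a\in\cG^k\setminus\cG^{k+1}$ for some $k$. Apply Lemma \ref{ker} successively for $p=k,k-2,\dots$ to write
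$$
a\equiv\sum_{p+2l=k}\hbar^la_p\pmod{\cG^{k+1}},\qquad a_p\in S_p,
$$
taking $a_p=0$ whenever $\bar a_p=0$. Since $a\notin\cG^{k+1}$, some $\bar a_p$ is nonzero.

The map $\rho$ preserves $\cG^k$ and $S_p$. By (\ref{est}) and (\ref{orth}),
$$
\Tr(a\,\rho a)\equiv\hbar^k\sum_p2^{-p}\int_C\langle\bar a_p,\rho\bar a_p\rangle\,\omega^e\pmod{\hbar^{k+1}}.
$$
By Proposition \ref{cycle}(ii), $\{x,\rho y\}$ is a positive definite Hermitian form on $N^*$ at each point of $C$. So $\langle\,\cdot\,,\rho\,\cdot\,\rangle$ is positive definite on $\Sym^pN^*|_C$. By Proposition \ref{cycle}(i), $C$ is totally real of maximal dimension in the connected manifold $Z$. A nonzero holomorphic section over $Z$ therefore cannot vanish identically on $C$. Hence the sum is positive. \qed

\subsection{Proof of Theorem II}

An even element of $\cD_{\mathbb K}$ is an integer power of $\hbar$ times an element of $B_0$. An odd one is a half-integer power of $\hbar$ times an element of $B_0$. So $\Tr$ defines a trace $\cD_{\mathbb K}\to\mathbb K$. Even and odd elements are orthogonal for it, so by Proposition \ref{pos} the series $\Tr(a\,\rho a)$ has positive leading coefficient for every nonzero $a\in\cD_{\mathbb K}$.

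Fix $d$ and consider the matrix $M=(\Tr(e_\alpha\,\rho e_\beta))_{|\alpha|,|\beta|\leq d}$. Its Hermitian part $(M+M^*)/2$ is positive definite over the ordered field $\R((\hbar))$. So the leading principal minors of this Hermitian part are series with positive leading coefficients.

By Lemma \ref{fg} for $\Lambda=\C\ell$, we have $\Tr=\sum u_k\Tr_k$, where $u_k\in\mathbb K$ and the traces $\Tr_k$ take values in rational functions of $\hbar$. Replace the $u_k$ by their truncations at a sufficiently high order. This does not change the leading terms of the minors, and the new trace $\Tr'$ is rational in $\hbar$ and regular on $\Lambda^\circ\setminus\{0\}$. We can now substitute $\hbar=1/\nu$ with $\nu$ large and positive. The result is a trace on $\cD/(\hat\mu-\nu)$ whose matrix $M$ has positive definite Hermitian part.

The functional $\Tr''(a)=\overline{\Tr'(\rho a)}$ is also a trace, and $\Tr''(a\,\rho b)=\overline{\Tr'(b\,\rho a)}$. So $\Tr'+\Tr''$ gives a positive definite Hermitian form on $F_d$.

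Finally, $\tau$ exchanges the quotients of $\cD$ at $\nu$ and $-\nu$, and Lemma \ref{opp} gives the statement for large negative $\nu$. In view of (\ref{per}), this proves Theorem II. \qed

\section{Proof of Theorem I and applications}

\subsection{Proof of Theorem I}

(i) Take $\Lambda^\circ$ and $\Tr_1,\dots,\Tr_b$ as in Section 1.3. For $(\lambda,u)\in\Lambda^\circ\times\C^b$ put
$$
D_d(\lambda,u)=\det\Big(\sum_ku_k\Tr_k(e_\alpha e_\beta)\Big)_{|\alpha|,|\beta|\leq d}.
$$
The ample classes in $\Lambda$ are Zariski dense in $\Lambda$. So for one of them, $\ell$, all but finitely many points of $\C\ell$ lie in $\Lambda^\circ$. By Theorem II, at one of these points there is a trace with $\Tr(a\,\rho a)>0$ for all nonzero $a\in F_d$. Since $\rho$ preserves $F_d$, the form $\Tr(ab)$ is nondegenerate on $F_d$. Therefore none of the regular functions $D_d$ is identically zero.

As $\C$ is uncountable, there is one $u$ such that $D_d(\cdot,u)\not\equiv0$ for all $d$. The trace $\sum u_k\Tr_k$ is nondegenerate for every $\lambda\in\Lambda^\circ$ outside the zero sets of these countably many functions. Now apply Proposition \ref{kon}. The orthogonal complements used there depend rationally on $\lambda$.

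\medskip

(ii) The space $\Lambda$ is covered by the finitely many subspaces $\ker(w+1)$, $w\in W$. So a single $w$ acts on it by $-1$. By (Q1) and (Q2), $\tau_w=w\tau$ is a $\C[\Lambda]$-linear antiautomorphism of $\cA_\Lambda$ that induces $i^d$ on $A_d$ and has square $s$.

Repeat the argument of (i) with $H$ replaced by $H/(1-\tau_w)H$, that is, with $\tau_w$-invariant traces. If $\Tr$ is given by Theorem II, then $\Tr+\Tr\circ\tau_w$ is $\tau_w$-invariant, and it is positive on $F_d$ by Lemma \ref{opp}. So the determinants are again nonzero, and Proposition \ref{kon} gives an even symbol map. \qed

\medskip

The proof also shows that, for very general $\lambda\in\Lambda$, a very general trace on $\cA_\lambda$ is nondegenerate.

\subsection{Quiver varieties and $W$-algebras}

Theorem I applies to the smooth Nakajima quiver varieties that resolve their affinizations, a case left for future work in \cite{ES}. It also applies to the Springer resolutions of all nilpotent Slodowy slices, which gives the following.

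\begin{cor}
Let $\mathfrak g$ be a complex semisimple Lie algebra and $e\in\mathfrak g$ a nilpotent element. The quotient of the finite $W$-algebra $U(\mathfrak g,e)$ by a very general central character has a short nondegenerate symbol map for the Kazhdan filtration. For a very general central character $\lambda$ with $w_0\lambda=-\lambda$, it has an even one.
\end{cor}

{\bf Proof}. For regular $e$ the quotient is $\C$. Otherwise, let $X$ be the intersection of the Slodowy slice with the nilpotent cone. For the Kazhdan grading, $A_2$ is the Lie algebra of the reductive centralizer of $e$. The graded pieces of the slice are self-dual representations of this centralizer, and $X$ is cut out by a regular sequence of invariants. So the Kazhdan grading is balanced.

The algebras in question are the quantizations with periods in the image of $\mathfrak h^*\to H^2(\tX,\C)$ \cite{Lo1}. This image and the image of $\ker(w_0+1)$ both contain the ample class given by the sum of the positive roots. Apply Theorem I to these two subspaces. \qed

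\section{Discussion: two questions}

(a) Can the number $\nu_d$ in Theorem II be chosen independently of $d$? Positivity in all degrees is expected for all imaginary periods, including $\lambda=0$. Our trace is attached to the lowest critical manifold of the radius only, and Proposition \ref{pos} cannot detect terms that are exponentially small in $\nu$. The known formul{\ae} for Kleinian singularities \cite{EKRS} suggest that the other critical manifolds must contribute such terms.

\medskip

(b) What replaces the cycle $C$ when $X$ has no symplectic resolution? If $X$ has no deformations, its quantization has no parameter to send to infinity, and the method of this paper does not apply. The minimal nilpotent orbits outside type $A$ are of this kind, and they do carry short star-products \cite{AB}.

\begin{thebibliography}{99}\small

\bibitem{AB} A. Astashkevich, R. Brylinski, Non-local equivariant star product on the minimal nilpotent orbit, Adv. Math. 171 (2002).

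\bibitem{BPR} C. Beem, W. Peelaers, L. Rastelli, Deformation quantization and superconformal symmetry in three dimensions, Comm. Math. Phys. 354 (2017), 345--392.

\bibitem{BG} G. Bellamy, T. Gannon, Crepant partial resolutions of the nilpotent cone via Hamiltonian reduction, arXiv:2608.25994.

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. 23 (2010).

\bibitem{BPW} T. Braden, N. Proudfoot, B. Webster, Quantizations of conical symplectic resolutions I, Ast\'erisque 384 (2016).

\bibitem{JLB} J.-L. Brylinski, A differential complex for Poisson manifolds, J. Differential Geom. 28 (1988).

\bibitem{RB} R. Brylinski, Equivariant deformation quantization for the cotangent bundle of a flag manifold, Ann. Inst. Fourier 52 (2002).

\bibitem{DPY} M. Dedushenko, S. Pufu, R. Yacoby, A one-dimensional theory for Higgs branch operators, J. High Energy Phys. (2018).

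\bibitem{DE} V. Dolgushev, P. Etingof, Hochschild cohomology of quantized symplectic orbifolds and the Chen--Ruan cohomology, Int. Math. Res. Not. (2005), arXiv:math/0410562.

\bibitem{EKRS} P. Etingof, D. Klyuev, E. Rains, D. Stryker, Twisted traces and positive forms on quantized Kleinian singularities of type A, SIGMA 17 (2021), arXiv:2009.09437.

\bibitem{ESc} P. Etingof, T. Schedler, Poisson traces and D-modules on Poisson varieties, Geom. Funct. Anal. 20 (2010).

\bibitem{ES} P. Etingof, D. Stryker, Short star-products for filtered quantizations, I, SIGMA 16 (2020), 014.

\bibitem{Fe} B. Fedosov, On $G$-trace and $G$-index in deformation quantization, Lett. Math. Phys. 52 (2000).

\bibitem{Ga} D. Gaiotto, Sphere quantization of Higgs and Coulomb branches and analytic symplectic duality, arXiv:2307.12396.

\bibitem{GHRWZ} D. Gaiotto, J. Hilburn, J. Redondo-Yuste, B. Webster, Z. Zhou, Twisted traces on abelian quantum Higgs and Coulomb branches, arXiv:2308.15198.

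\bibitem{Hi} N. Hitchin, The self-duality equations on a Riemann surface, Proc. London Math. Soc. 55 (1987).

\bibitem{HKLR} N. Hitchin, A. Karlhede, U. Lindstr\"om, M. Ro\v cek, Hyperk\"ahler metrics and supersymmetry, Comm. Math. Phys. 108 (1987).

\bibitem{Ka1} D. Kaledin, Symplectic singularities from the Poisson point of view, J. Reine Angew. Math. 600 (2006).

\bibitem{Ka2} D. Kaledin, Geometry and topology of symplectic resolutions, arXiv:math/0608143.

\bibitem{Kl1} D. Klyuev, Positive traces on quantized abelian Coulomb branches, arXiv:2510.25021.

\bibitem{Kl2} D. Klyuev, Residue construction of quantized Coulomb branches, arXiv:2608.01379.

\bibitem{Ko} J. Koll\'ar, Exercises in the birational geometry of algebraic varieties, in: Analytic and Algebraic Geometry, IAS/Park City Math. Ser. 17 (2010).

\bibitem{LO} P. Lecomte, V. Ovsienko, Projectively invariant symbol map and cohomology of vector fields Lie algebras intervening in quantization, arXiv:dg-ga/9611006.

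\bibitem{Lo1} I. Losev, Isomorphisms of quantizations via quantization of resolutions, Adv. Math. 231 (2012).

\bibitem{Lo2} I. Losev, Deformations of symplectic singularities and orbit method for semisimple Lie algebras, Selecta Math. 28 (2022).

\bibitem{Na1} Y. Namikawa, Extension of 2-forms and symplectic varieties, J. Reine Angew. Math. 539 (2001).

\bibitem{Na2} Y. Namikawa, Flops and Poisson deformations of symplectic varieties, Publ. Res. Inst. Math. Sci. 44 (2008), 259--314; corrections in arXiv:2601.01131.

\bibitem{NO} Y. Namikawa, Y. Odaka, Canonical torus action on symplectic singularities, preprint (2025).

\bibitem{Od} Y. Odaka, Symplectic singularity as hyperK\"ahler cone, arXiv:2610.35510.

\bibitem{Sw} A. Swann, HyperK\"ahler and quaternionic K\"ahler geometry, Math. Ann. 289 (1991).

\bibitem{XZ} C. Xu, Z. Zhuang, Stable degeneration, non-degenerate forms, and Kaledin's conjecture, with an appendix by H. Guenancia, arXiv:2606.02401.

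\end{thebibliography}

\end{document}
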